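\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\G}{{\mathbb G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\restriction}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\map}[3]{#1\colon #2\to #3}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Norm-one extensions of partial isometries\\ in the Gurari{\u\i} space and in $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when isometries between finite dimensional subspaces extend to operators of norm one, for the Gurari{\u\i} space and for the spaces $C(K)$ of density at most $\aleph_1$. This answers two questions of Ferenczi and Rinc\'on-Villamizar.
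\end{abstract}

\section{Introduction}

A Banach space $X$ is \emph{finitely isometrically extensible} (FIE) if every isometric linear embedding $\map fEX$ of a finite dimensional subspace $E\subseteq X$ extends to an operator on $X$ of norm at most $1$. It is \emph{almost finitely isometrically extensible} (aFIE) if such an $f$ has, for every $\eps>0$, an extension of norm at most $1+\eps$. Ferenczi and Rinc\'on-Villamizar~\cite{FRV} studied these properties as consequences of the homogeneity conditions of~\cite{FLMT}. They proved that the two properties agree for reflexive spaces. In \cite[Section~6]{FRV} they asked whether the properties always agree, and whether either of them is preserved by $\ell_\infty$-sums.

We answer both questions in the negative. Section~\ref{S:gur} treats the Gurari{\u\i} space, where we find exactly the subspaces for which the error $\eps$ can be removed. Section~\ref{S:ck} treats spaces of continuous functions. There we show that the space $c$ of convergent sequences is FIE while $c\oplus_\infty c$ is not, and we classify the FIE spaces $C(K)$ of density at most $\aleph_1$. These are questions about exact extension only. The classification problem for homogeneous spaces posed in~\cite{FLMT} is not settled here.

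The closest earlier work is Lindenstrauss's memoir~\cite{Lin}, continued by Lazar~\cite{Lazar} and by Casini, Miglierina, Piasecki and Vesel\'y~\cite{CMPV}. It concerns operators with values in an $L_1$-predual and their extensions to \emph{arbitrary} larger spaces. Two ingredients come from there: the role of polyhedrality, and the discontinuity of Hahn--Banach extensions as an obstruction. The property FIE asks for less, because the operator is an isometry and the larger space is the range space itself. The difference is real: $c$ fails the norm-preserving extension property for finite rank operators~\cite{Lin}, and yet it is FIE.

All spaces are real, and $B_X$ is the closed unit ball of $X$. An \emph{isometry} is a linear norm-preserving map, not necessarily onto. A finite dimensional space is \emph{polyhedral} if its unit ball is a polytope. The \emph{Gurari{\u\i} space} $\G$ is the separable Banach space with the following property: if $A\subseteq B$ are finite dimensional and $\eps>0$, then every isometry $A\to\G$ extends to an injective operator $\map gB\G$ with $\norm g\,\norm{g^{-1}}<1+\eps$. We use two facts about it, for which Kubi\'s and Solecki~\cite{KS} give elementary proofs.
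\begin{enumerate}
\item[(G1)] Every separable Banach space embeds isometrically into $\G$.
\item[(G2)] If $E\subseteq\G$ is finite dimensional, $\map fE\G$ is an isometry and $\delta>0$, then there is a bijective isometry $h$ of $\G$ with $\norm{h\rest E-f}<\delta$.
\end{enumerate}

\begin{theorem}\label{T:gur}
For a finite dimensional space $E$, the following are equivalent.
\begin{enumerate}
\item[(a)] For any two isometries $\map{i,j}E\G$ there is an operator $\map S\G\G$ with $\norm S\le1$ and $S\circ i=j$.
\item[(b)] $E$ is polyhedral.
\end{enumerate}
\end{theorem}

Let $E$, $f$, $h$ be as in (G2), and let $P$ be a projection of $\G$ onto $E$, chosen before $\delta$. Then $h+(f-h)P$ extends $f$ and has norm at most $1+\delta\norm P$. Hence $\G$ is aFIE. Applying the theorem to the Euclidean plane gives the answer to the first question.

\begin{corollary}\label{C:gur}
The Gurari{\u\i} space is aFIE but not FIE.
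\end{corollary}

\section{Proof of the theorem on the Gurari{\u\i} space}\label{S:gur}

The first two lemmas are known for all $L_1$-preduals~\cite{Lin}. The method of successive corrections in the first one goes back to Aronszajn and Panitchpakdi~\cite{AP}. We include the short proofs.

\begin{lemma}\label{L:balls}
Let $x_1,\dots,x_m\in\G$ and $r_1,\dots,r_m\ge0$ satisfy $\norm{x_k-x_l}\le r_k+r_l$ for all $k,l$. Then there is $v\in\G$ with $\norm{v-x_k}\le r_k$ for all $k$.
\end{lemma}

\begin{proof}
We first find $v$ up to a given error. Identify the span $A$ of the points $x_k$ with a subspace of $\ell_\infty$. We may assume that $A\ne\{0\}$. Pairwise intersecting closed intervals have a common point, so, working in each coordinate, we find $u\in\ell_\infty$ with $\norm{u-x_k}\le r_k$ for all $k$. The inclusion $A\subseteq\G$ extends to an operator $\map g{A+\R u}\G$ of norm less than $1+\eps$. Then $\norm{g(u)-x_k}\le(1+\eps)r_k$ for all $k$.

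Now choose points $v_n$ with $\norm{v_n-x_k}\le r_k+2^{-n}$ for all $k$. Given $v_n$, the hypothesis of the lemma still holds after the point $v_n$ with radius $2^{-n}$ is added to the list. By the previous paragraph we can therefore choose $v_{n+1}$ so that also $\norm{v_{n+1}-v_n}\le2^{-n}+2^{-n-1}$. The limit of the $v_n$ is the required point.
\end{proof}

\begin{lemma}\label{L:poly}
Let $E$ be a polyhedral finite dimensional subspace of a Banach space $Z$. Every operator $\map TE\G$ with $\norm T\le1$ extends to an operator $Z\to\G$ of norm at most $1$.
\end{lemma}

\begin{proof}
Fix an isometry of $E$ into some $\ell_\infty^N$. By the Hahn--Banach theorem it extends to an operator $Z\to\ell_\infty^N$ of norm at most $1$, so it suffices to treat $Z=\ell_\infty^N$. All subspaces of $\ell_\infty^N$ are polyhedral. Adding one dimension at a time, we may thus assume that $Z=E\oplus\R w$ is polyhedral.

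Write the vertices of $B_Z$ outside $E$ as $\pm(w-x_k)/r_k$, where $x_k\in E$ and $r_k=\norm{w-x_k}$. Then
\[
\norm{Tx_k-Tx_l}\le\norm{x_k-x_l}\le r_k+r_l .
\]
Lemma~\ref{L:balls} gives $v\in\G$ with $\norm{v-Tx_k}\le r_k$ for all $k$. The extension sending $w$ to $v$ maps every vertex of $B_Z$ into $B_\G$.
\end{proof}

For the converse we need two copies of $E$. The first is placed so that certain Hahn--Banach extensions are forced to oscillate.

\begin{lemma}\label{L:source}
Let $E$ be a finite dimensional space that is not polyhedral. There are a space $F=E\oplus\R w$, containing $E$ isometrically, and a convergent sequence $(y_n)$ in $B_{E^*}$ such that
\begin{equation}\tag{$*$}\label{eq:osc}
z\in B_{F^*}\ \text{ and }\ z\rest E=y_n\quad\Longrightarrow\quad z(w)=(-1)^n .
\end{equation}
\end{lemma}

\begin{proof}
The ball $B_{E^*}$ is not a polytope, so it has infinitely many extreme points. Choose extreme points $y_n\to y$ so that the points $\pm y_n$, $\pm y$ are pairwise distinct. The set $\{\pm y_n: n\in\N\}$ is closed and discrete in $D=B_{E^*}\setminus\{y,-y\}$. By Tietze's theorem there is a continuous $\map\varphi D{[-1,1]}$ with $\varphi(\pm y_n)=\pm(-1)^n$. Replacing $\varphi$ by its odd part, we may assume that it is odd.

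Let $C\subseteq E^*\times\R$ be the closure of the graph of $\varphi$. This set is compact and symmetric. Define
\[
\norm{x+tw}=\max\{u(x)+ts:(u,s)\in C\}\qquad(x\in E,\ t\in\R).
\]
Since $C$ projects onto $B_{E^*}$, this seminorm extends the norm of $E$. Since $(y,1)$ and $(y,-1)$ belong to $C$, we have $\norm{x+tw}\ge|t|$. So we have defined a norm, and $B_{F^*}=\conv C$.

Suppose that $(y_n,s)\in\conv C$, and write this point as a convex combination of points of $C$ with positive coefficients. As $y_n$ is extreme, all these points have first coordinate $y_n$. As $\varphi$ is continuous at $y_n$, the only such point of $C$ is $(y_n,(-1)^n)$. Hence $s=(-1)^n$.
\end{proof}

The second copy is placed so that the same extensions are forced to converge.

\begin{lemma}\label{L:target}
Let $E$, $F$, $w$ and a convergent sequence $(y_n)$ in $B_{E^*}$ satisfy \eqref{eq:osc}. Let $X$ be a separable Banach space containing $c\oplus_\infty E$ isometrically. Then there is an isometry $\map jEX$ that has no extension $F\to X$ of norm at most $1$.
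\end{lemma}

\begin{proof}
Extend the $k$-th coordinate functional on the summand $c$ to a functional $\psi_k\in B_{X^*}$ that vanishes on the summand $E$. Since $X$ is separable, some subsequence $(\psi_{k_n})$ converges in the weak$^*$ topology. Let $y=\lim y_n$. For $x\in E$, define $a(x)\in c$ by
\[
a(x)_{k_n}=y_n(x),\qquad a(x)_k=y(x)\ \text{ for all other }k .
\]
Then $j(x)=(a(x),x)$ is an isometry, and $\psi_{k_n}\circ j=y_n$.

If $\map TFX$ extended $j$ with $\norm T\le1$, then \eqref{eq:osc}, applied to $z=\psi_{k_n}\circ T$, would give $\psi_{k_n}(Tw)=(-1)^n$. This contradicts weak$^*$ convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gur}]
If $E$ is polyhedral, apply Lemma~\ref{L:poly} to the subspace $i[E]$ of $Z=\G$ and the operator $j\circ i^{-1}$.

If $E$ is not polyhedral, take $F$ from Lemma~\ref{L:source}. By (G1) there is an isometry $\map{\bar\imath}F\G$, and $\G$ also contains $c\oplus_\infty E$. Let $i=\bar\imath\rest E$, and let $j$ be given by Lemma~\ref{L:target}. If $S$ were as in (a), then $S\circ\bar\imath$ would be an extension of $j$ to $F$ of norm at most $1$, which is impossible.
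\end{proof}

\section{On spaces of continuous functions}\label{S:ck}

Every space $C(K)$, with $K$ compact Hausdorff, is aFIE. Indeed, finite rank operators into $C(K)$ extend to any larger space with an arbitrarily small increase of norm~\cite{Lin}.

Recall that $K$ is an \emph{$F$-space} if for every $g\in C(K)$ the sets $\{g>0\}$ and $\{g<0\}$ have disjoint closures. By Seever's theorem~\cite{Seever}, if $K$ is an $F$-space and $f_n,g_m\in C(K)$ satisfy $f_n\le g_m$ for all $n,m\in\N$, then some $v\in C(K)$ satisfies $f_n\le v\le g_m$ for all $n,m$. The link between such intersection properties and extensions of operators is classical~\cite{AP,Lin}, and it makes $F$-spaces the expected examples. We show that there is exactly one more family of examples among spaces of weight at most $\aleph_1$.

\begin{lemma}\label{L:c}
Let $E\subseteq c$ be finite dimensional. Every operator $\map TEc$ with $\norm T\le1$ extends to an operator $c\to c$ of norm at most $1$.
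\end{lemma}

\begin{proof}
Identify $c$ with $C(\N\cup\{\infty\})$, and write $\delta_k$ for the evaluation at $k$. The functionals $y_n=\delta_n\circ T\in B_{E^*}$ converge to $y=\delta_\infty\circ T$. It suffices to extend each $y_n$ to some $z_n\in B_{c^*}$ so that $(z_n)$ converges weak$^*$. Then $x\mapsto(z_n(x))_n$ is the required operator.

Suppose first that $\norm y<1$. Let $z$ be a norm-preserving extension of $y$, and let $\map R{E^*}{c^*}$ be a linear right inverse of the restriction map. For large $n$ we can take $z_n=z+R(y_n-y)$. For the remaining $n$ we use the Hahn--Banach theorem.

Suppose now that $\norm y=1$. Consider the countable compact space $L=(\N\cup\{\infty\})\times\{1,-1\}$, and the space $P(L)$ of probability measures on $L$ with a metric inducing the weak$^*$ topology. The map
\[
\mu\longmapsto\int s\,\delta_k\,d\mu(k,s)
\]
is weak$^*$ continuous from $P(L)$ onto $B_{c^*}$. Put $u(k,s)=s\,\delta_k\rest E$. For $y'\in B_{E^*}$, let $M(y')$ be the set of all $\mu\in P(L)$ with $\int u\,d\mu=y'$. It is nonempty and compact. We will find $\mu\in M(y)$ whose distance to $M(y_n)$ tends to $0$, and this will finish the proof.

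Choose $x\in B_E$ with $y(x)=1$. Every measure in $M(y)$ is concentrated on the set $\{t\in L:u(t)(x)=1\}$. This set misses at least one of the two accumulation points $(\infty,\pm1)$ of $L$. Fix one that it misses, and call the other one $\omega$. The function $\mu\mapsto\mu(\{\omega\})$ is upper semicontinuous. Let $\mu$ maximize it over $M(y)$.

Take any $\mu_n\in M(y_n)$. Every subsequence of $(\mu_n)$ has a further subsequence that converges to some $\nu\in M(y)$. So it suffices to show, assuming $\mu_n\to\nu$, that the distance from $\mu$ to $M(y_n)$ tends to $0$. This is clear if $\nu=\mu$. Otherwise the set
\[
A=\{t\in L:\nu(\{t\})>\mu(\{t\})\}
\]
is nonempty. By the choice of $\omega$ and $\mu$, it consists of isolated points of $L$.

Put $\hat u(t)=(1,u(t))\in\R\times E^*$. Choose a finite set $A_0\subseteq A$ that $\hat u$ maps bijectively onto a basis of the linear span of $\hat u[A]$. For a finite set $B$ with $A_0\subseteq B\subseteq A$, let $\tau_B$ be the restriction of $\nu-\mu$ to $A\setminus B$. There is a unique signed measure $\sigma_B$ on $A_0$ with
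\[
\int\hat u\,d\sigma_B=\int\hat u\,d\tau_B .
\]
Moreover, $\norm{\sigma_B}\le C\norm{\tau_B}$ with a constant $C$ independent of $B$. Given $0<\eta<1$, we can therefore choose $B$ so large that
\[
\norm{\tau_B}+\norm{\sigma_B}<\eta\min_{t\in A_0}\nu(\{t\}).
\]
Define
\[
\lambda=(1-\eta)(\mu-\nu+\tau_B-\sigma_B).
\]
Then $\int\hat u\,d\lambda=0$, and $\lambda$ is nonnegative outside $B$. For $t\in B$ we have $\nu(\{t\})>0$ and $|\sigma_B(\{t\})|\le\eta\,\nu(\{t\})$. Hence
\[
\nu(\{t\})+\lambda(\{t\})\ge\bigl(1-(1-\eta)(1+\eta)\bigr)\nu(\{t\})>0 .
\]
The set $B$ is finite and consists of isolated points, so $\mu_n(\{t\})\to\nu(\{t\})$ on $B$. It follows that $\mu_n+\lambda$ is nonnegative for large $n$, and then $\mu_n+\lambda\in M(y_n)$. These measures converge to
\[
\nu+\lambda=\mu+\eta(\nu-\mu)+(1-\eta)(\tau_B-\sigma_B),
\]
which is within $3\eta$ of $\mu$ in the variation norm. Since $\eta$ was arbitrary, the distance from $\mu$ to $M(y_n)$ tends to $0$.
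\end{proof}

A second accumulation point changes the situation. For $n\ge1$, let
\[
y_n=\bigl(\cos(1/n),\,\sin(1/n)\bigr),\qquad y=(1,0),
\]
regarded as functionals on $\R^2$. Let $F_0=\R^2\oplus\R w$ have the norm
\[
\norm{x+tw}=\sup_{n\ge1}|y_n(x)+(-1)^nt| ,
\]
and let $E_0$ be its subspace $\R^2$.

\begin{lemma}\label{L:plane}
The spaces $E_0\subseteq F_0$ satisfy \eqref{eq:osc}. If a compact space $K$ has at least two accumulation points, then $F_0$ embeds isometrically into $C(K)$.
\end{lemma}

\begin{proof}
The ball of $F_0^*$ is the convex hull of the points $\pm(y_n,(-1)^n)$, $\pm(y,1)$ and $\pm(y,-1)$. Their first coordinates lie on the Euclidean unit circle, and only one of these points has first coordinate $y_n$. Strict convexity of the disc gives \eqref{eq:osc}.

Separating the even and the odd $n$ embeds $F_0$ isometrically into $c\oplus_\infty c$. So it remains to embed $c\oplus_\infty c$ into $C(K)$. Choose disjoint open neighbourhoods of two accumulation points of $K$. It suffices to find, for each of these neighbourhoods $V$, a copy of $c$ that consists of functions vanishing outside $V$.

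Choose a continuous $\map hK{[0,1]}$ that vanishes outside $V$ and equals $1$ on a neighbourhood of the accumulation point. That neighbourhood is infinite, so it contains pairwise disjoint nonempty open sets $U_n$. Choose continuous $\map{h_n}K{[0,1]}$ of norm one that vanish outside $U_n$. The map
\[
(a_n)\longmapsto a_\infty h+\sum_n(a_n-a_\infty)h_n,\qquad a_\infty=\lim_n a_n,
\]
is an isometry of $c$ into $C(K)$, as required.
\end{proof}

\begin{theorem}\label{T:ck}
Let $K$ be a compact Hausdorff space.
\begin{enumerate}
\item[(a)] If $C(K)$ is FIE, then $K$ has at most one accumulation point or is an $F$-space.
\item[(b)] If $K$ has at most one accumulation point, or if $K$ is an $F$-space of weight at most $\aleph_1$, then $C(K)$ is FIE.
\end{enumerate}
In particular, for $K$ metrizable, $C(K)$ is FIE if and only if it is finite dimensional or isometric to $c$.
\end{theorem}

\begin{proof}
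(a) Suppose that $K$ has two accumulation points and is not an $F$-space. By Lemma~\ref{L:plane} we may regard $F_0$ as a subspace of $C(K)$. We construct an isometry $\map j{E_0}{C(K)}$ with no extension to $F_0$ of norm at most $1$.

Choose $g\in C(K)$ with $\norm g\le1$ and a point $p$ in the closures of both $\{g>0\}$ and $\{g<0\}$. Then $g(p)=0$. Divide the intervals $[2^{-k-1},2^{-k}]$, $k\ge0$, into two families according to the parity of $k$. For one of the families, $p$ lies in the closure of the preimage under $g$ of its union. Discard the members of that family that miss $g[K]$. Infinitely many remain, because $g(p)=0$. List them in decreasing order as $I_2,I_4,\dots$. In the same way we obtain intervals $I_1,I_3,\dots$ in $[-1,0)$, listed in increasing order.

The intervals $I_n$ are pairwise disjoint, they converge to $0$, and each of them meets $g[K]$. The point $p$ lies in the closures of both
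\[
K_{+}=\bigcup_{n\text{ even}}g^{-1}[I_n]\qquad\text{and}\qquad K_{-}=\bigcup_{n\text{ odd}}g^{-1}[I_n].
\]
Define $\map\gamma{[-1,1]}{B_{E_0^*}}$ as follows: $\gamma=y_n$ on $I_n$, $\gamma(0)=y$, $\gamma$ is affine between neighbouring intervals, and $\gamma$ is constant beyond the two outermost ones. This map is continuous. Put
\[
j(x)(t)=\gamma(g(t))(x)\qquad(x\in E_0,\ t\in K).
\]
Since $\gamma\circ g$ takes every value $y_n$, the map $j$ is an isometry.

Suppose that $\map T{F_0}{C(K)}$ extends $j$ and $\norm T\le1$. For $t\in g^{-1}[I_n]$, the functional $\delta_t\circ T$ extends $y_n$ and has norm at most $1$. By \eqref{eq:osc}, $Tw=1$ on $K_+$ and $Tw=-1$ on $K_-$. This contradicts the continuity of $Tw$ at $p$.

(b) Let $E\subseteq C(K)$ be finite dimensional, and let $\map fE{C(K)}$ be an isometry. If $K$ is finite, the Hahn--Banach theorem gives the extension.

Suppose that $K$ has exactly one accumulation point $\infty$. Every function in $C(K)$ equals its value at $\infty$ outside a countable set. Hence there is a countably infinite set $K_0\ni\infty$ outside which this holds for all functions in $E$ and in $f[E]$. Let $\map rK{K_0}$ be the continuous retraction sending $K\setminus K_0$ to $\infty$. Then $x\mapsto x\circ r$ is a norm-one projection of $C(K)$ onto a copy of $c$ that contains $E$ and $f[E]$. Extend $f$ to this copy by Lemma~\ref{L:c}, and compose with the projection.

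Finally, suppose that $K$ is an $F$-space of weight at most $\aleph_1$. Let $Y\subseteq C(K)$ be separable, let $\map TY{C(K)}$ have norm at most $1$, and let $x\in C(K)\setminus Y$. Take a dense sequence $(x_n)$ in $Y$ and put $r_n=\norm{x-x_n}$. Then $Tx_n-r_n\le Tx_m+r_m$ pointwise for all $n,m$. Seever's theorem gives $v\in C(K)$ with $\norm{v-Tx_n}\le r_n$ for all $n$. Sending $x$ to $v$ extends $T$ to $Y+\R x$ with norm at most $1$.

The space $C(K)$ has a dense subset of size at most $\aleph_1$. Starting from $f$, we add its points one at a time, by transfinite induction of length at most $\omega_1$. Each intermediate domain is separable, so the induction can be carried out. The resulting operator extends by continuity to $C(K)$.

For the last assertion, note that a compact metrizable $F$-space is finite. Also, a compact metrizable space with exactly one accumulation point is homeomorphic to $\N\cup\{\infty\}$.
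\end{proof}

We do not know whether the bound on the weight in (b) can be removed. We can now answer the second question.

\begin{corollary}
Neither FIE nor aFIE is preserved by $\ell_\infty$-sums of two spaces. More precisely:
\begin{enumerate}
\item[(a)] $c$ is FIE, but no separable Banach space containing $c\oplus_\infty c$ isometrically is FIE;
\item[(b)] $\ell_2^2$ and $\G$ are aFIE, but $\ell_2^2\oplus_\infty\G$ is not.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The space $c$ is FIE by Lemma~\ref{L:c}. The space $E_0$ embeds isometrically into $c$ by $x\mapsto(y_n(x))_n$. Hence $c\oplus_\infty c$ contains $c\oplus_\infty E_0$, and we have seen that it contains $F_0$. Now apply Lemmas~\ref{L:plane} and~\ref{L:target}.

(b) Every isometry between subspaces of $\ell_2^2$ extends to an orthogonal map, and $\G$ is aFIE by Corollary~\ref{C:gur}. By (G1) there is a Euclidean plane $E$ in the summand $\G$. Let $f$ map $E$ isometrically onto the summand $\ell_2^2$, and let $x_1,x_2,x_3\in E$ be the vertices of an equilateral triangle of side $2$. By Lemma~\ref{L:balls}, some $v\in\G$ is within distance $1$ of all three vertices.

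Let $S$ be any extension of $f$ to $\ell_2^2\oplus_\infty\G$. The first coordinate of $Sv$ is then a point of $\ell_2^2$ within distance $\norm S$ of each $f(x_k)$. The triangle has circumradius $2/\sqrt3$, so $\norm S\ge2/\sqrt3$.
\end{proof}

\end{document}
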